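\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\BBS}{\mathbb{S}}
\newcommand{\BBT}{\mathbb{T}}
\newcommand{\BBM}{\mathbb{M}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\mathsf{in}_1}
\newcommand{\inr}{\mathsf{in}_2}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\bang}{\mathord{!}}
\newcommand{\by}[1]{\text{/\!\!/~#1}}

\begin{document}

\title{Guarded and Unguarded Iteration without Final Coalgebras}
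\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elgot monads solve all recursive equations, subject to the laws of iteration,
while guarded iterative monads solve only the guarded ones, but uniquely.
Goncharov, Schr\"oder, Rauch and Pir\'og have shown that an Elgot monad $\BBS$
is an iteration-congruent retract of a guarded iterative monad, provided that
the final coalgebras $\nu\gamma.\,S(X+\gamma)$ exist. We determine exactly what
happens over sets when this proviso is removed. Our main result is that an Elgot
monad on sets is such a retract if and only if it is \emph{locally bounded}: for
every set of outputs there is an ordinal $\alpha$ such that the solution of an
equation depends only on its behaviour up to depth $\alpha$. No assumption is
made on the monad. The criterion holds for the powerset monad, which lacks the
final coalgebras, and fails for unbounded demonic nondeterminism. The monotone
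neighbourhood monad is an Elgot monad onto which no guarded iterative monad has
an iteration-congruent retraction at all.
\end{abstract}

\maketitle

\section{Introduction}

There are two established ways of giving meaning to a recursive equation in a
monad. One can insist that every recursive call be \emph{guarded}, and ask that
solutions be unique; this is the approach of completely iterative theories and
monads~\cite{EBT78,Mil05}. Or one can admit all equations, including
\[
  x=x,
\]
and choose solutions so that the laws of iteration hold; this leads to iteration
theories~\cite{BE93} and to (complete) \emph{Elgot monads}~\cite{GRSJ18}.

Goncharov, Schr\"oder, Rauch and Pir\'og~\cite{GSRP19} connect the two. They
axiomatize guardedness, call a monad \emph{guarded iterative} if its guarded
equations have unique solutions, and prove that every \emph{iteratable} Elgot
monad $\BBS$ is an iteration-congruent retract of a guarded iterative
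monad~\cite[Theorem~5.7]{GSRP19}. Iteratability means that the final coalgebras
\begin{equation}\label{eq:res}
  S^\nu X=\nu\gamma.\,S(X+\gamma)
\end{equation}
exist, and the guarded iterative monad in question is $S^\nu$. The hypothesis
excludes even the powerset monad. The conclusion, however, does not mention
final coalgebras, and one would like to have it for all Elgot monads.

We settle this question over $\Set$. The unrestricted statement turns out to be
false, and there is exactly one obstruction. The unknowns of an equation
$f\colon Z\to S(Y+Z)$ can be compared up to any ordinal depth $\alpha$, just as
states of a transition system are compared by $\alpha$-step bisimilarity. Call
$\BBS$ \emph{locally bounded} if for every $Y$ there is an $\alpha$ such that
unknowns that agree up to depth $\alpha$ always receive the same solution. Our
main result (Theorem~\ref{thm:main}) reads:
\begin{quote}
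  \emph{an Elgot monad on $\Set$ is an iteration-congruent retract of a guarded
  iterative monad on $\Set$ if and only if it is locally bounded.}
\end{quote}
Here the retraction is required to induce the given iteration operator. The
criterion covers all iteratable Elgot monads on $\Set$, and also non-iteratable
ones such as the powerset monad. It fails for the total-correctness semantics of
unbounded nondeterminism. For the monotone neighbourhood monad we show more:
there is no iteration-congruent retraction onto it, whichever operator one is
prepared to induce (Theorem~\ref{thm:counter}).

The main difficulty is that $\alpha$ may grow with $Y$
(Example~\ref{ex:growth}). Truncating behaviour at depth $\alpha$ gives, for
each~$Y$ separately, an algebra with unique solutions. But these algebras may
jointly distinguish a proper class of terms, and then they do not define a
monad. We build algebras that observe large terms deeply while agreeing on a
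fixed amount of information about terms with few variables.

The converse implication, from retracts to Elgot monads, also needs attention.
The sections of a retraction are not required to be natural in~\cite{GSRP19},
but the proof that uniformity passes to retracts uses their naturality.
Example~\ref{ex:unif} shows that some such assumption is needed. We show that
naturality along surjections suffices, and our sections have this property.

We fix terminology in Section~\ref{sec:prelim}. In Section~\ref{sec:bounded} we
introduce local boundedness and prove that it is necessary.
Section~\ref{sec:terms} reduces sufficiency to finding a suitable class of
algebras, which is constructed in Section~\ref{sec:algebras}. The main theorem
and the examples are in Section~\ref{sec:main}. Section~\ref{sec:related}
compares with earlier work, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

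All monads are on $\Set$. We assume the axiom of choice, for convenience in its
global form. A monad $\BBS$ is given as a Kleisli triple $(S,\eta,(-)^\star)$.
Composition is written as juxtaposition, coproduct injections are $\inl,\inr$,
and $\bang$ is the map out of $\emptyset$.

A \emph{solution} of $f\colon Z\to S(Y+Z)$ is a map $u\colon Z\to SY$ with
$u=[\eta,u]^\star f$. An \emph{Elgot monad} is a monad together with an operator
assigning a solution $f^\dagger$ to every such $f$ (the \emph{fixpoint} law),
subject to
\begin{itemize}
\item \emph{naturality:} $g^\star f^\dagger=([(S\inl)g,\eta\,\inr]^\star f)^\dagger$
  for $g\colon Y\to SY'$;
\item \emph{codiagonal:} $(S[\id,\inr]f)^\dagger=f^{\dagger\dagger}$ for
  $f\colon Z\to S((Y+Z)+Z)$;
\item \emph{uniformity:} $fh=S(\id+h)g$ implies $f^\dagger h=g^\dagger$.
\end{itemize}
These laws imply \emph{dinaturality}~\cite[Proposition~5.1]{GSRP19}: for
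$m\colon Z\to S(Y+W)$ and $k\colon W\to S(Y+Z)$,
\[
  ([\eta\,\inl,k]^\star m)^\dagger=[\eta,([\eta\,\inl,m]^\star k)^\dagger]^\star m .
\]
If all equations have solutions, then every $SY$ is nonempty. In that case every
injection has a left inverse in the Kleisli category, so $S$ preserves
injections.

We recall the notions we need from~\cite{GSRP19}. A monad $\BBT$ is
\emph{guarded} if it comes with a relation ``$f\colon X\to TY$ is guarded in the
summand $Y'$ of $Y$'' such that
\begin{itemize}
\item[\textbf{(trv)}] $(T\inl)f\colon X\to T(Y+Z)$ is guarded in $Z$ for every
  $f\colon X\to TY$;
\item[\textbf{(par)}] if $f$ and $g$ are guarded in $Y'$, then so is $[f,g]$;
\item[\textbf{(cmp)}] if $f\colon X\to T(Y+Z)$ is guarded in $Z$,
  $g\colon Y\to TV$ is guarded in $V'$, and $h\colon Z\to TV$ is arbitrary, then
  $[g,h]^\star f$ is guarded in $V'$.
\end{itemize}
An equation $f\colon Z\to T(Y+Z)$ is \emph{guarded} if it is guarded in $Z$. The
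monad is \emph{guarded iterative} if each guarded equation $f$ has a unique
solution $f^\dagger$. The laws of iteration then hold for guarded
equations~\cite[Theorem~5.2]{GSRP19}. By \textbf{(trv)} and \textbf{(cmp)}, if
$f\colon X\to T(Y+Z)$ is guarded in $Z$, then $[\eta\,\inl,k]^\star f$ is guarded
in $W$ for every $k\colon Z\to T(Y+W)$. In particular, so is $T(\id+j)f$ for
every $j\colon Z\to W$.

\begin{definition}[Retraction, cover]
Let $\BBT$ be guarded iterative. A monad morphism $\rho\colon\BBT\to\BBS$ is an
\emph{iteration-congruent retraction} if
\begin{enumerate}
\item there are \emph{sections} $\upsilon_Y\colon SY\to TY$, not necessarily
  natural in $Y$, such that $\rho\upsilon=\id$ and $\upsilon f$ is guarded in
  every summand for every $f\colon X\to SY$;
\item $\rho f=\rho g$ implies $\rho f^\dagger=\rho g^\dagger$ for guarded
  equations $f,g$.
\end{enumerate}
It \emph{induces} the operator $f\mapsto\rho(\upsilon f)^\dagger$ on $\BBS$. If
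this is a given operator $\dagger$, we call $(\BBT,\rho,\upsilon)$ a
\emph{cover} of $(\BBS,\dagger)$.
\end{definition}

Since $\rho g=\rho\upsilon\rho g$, a cover satisfies
\begin{equation}\label{eq:cover}
  \rho g^\dagger=(\rho g)^\dagger\qquad\text{for all guarded equations $g$.}
\end{equation}
Conversely, a monad morphism satisfying (1) and~\eqref{eq:cover} is a cover.

\section{Locally Bounded Elgot Monads}\label{sec:bounded}

In this section and the next two, $\BBS$ is an Elgot monad.

\begin{definition}[Local boundedness]
Given $f\colon Z\to S(Y+Z)$, define equivalences $\equiv_\beta$ on $Z$, with
quotient maps $q_\beta$, by recursion on the ordinal $\beta$:
\[
  z\equiv_\beta z'\quad\text{iff}\quad
  S(\id+q_\gamma)fz=S(\id+q_\gamma)fz'\ \text{ for all }\gamma<\beta .
\]
We say that $\BBS$ is \emph{locally bounded} if for every set $Y$ there is an
ordinal $\alpha$ such that, for all $Z$ and all $f\colon Z\to S(Y+Z)$,
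$z\equiv_\alpha z'$ implies $f^\dagger z=f^\dagger z'$.
\end{definition}

For the powerset monad, $\equiv_\beta$ is $\beta$-step bisimilarity. The next
lemma is used in both directions of the main theorem. It turns a bound on the
size of a set in which solutions are unique into a bound on depth.

\begin{lemma}[Stabilization]\label{lem:stab}
Let $u\colon Z\to A$ and $r\colon A\to SY$ be maps, and put
$\delta=(2^{|A|})^+$. Let $(\approx_\beta)_{\beta\le\delta}$ be a decreasing
sequence of equivalences on $Z$, with quotient maps $q_\beta$. Suppose that for
each $\beta<\delta$ there is a map $m_\beta\colon Z\to S(Y+Z)$ such that
\begin{enumerate}
\item[(i)] $z\approx_{\beta+1}z'$ implies
  $S(\id+q_\beta)m_\beta z=S(\id+q_\beta)m_\beta z'$;
\item[(ii)] $ruc=(S(\id+j)\,m_\beta\,c)^\dagger$ whenever $c\colon E\to Z$ and
  $j\colon Z\to E$ satisfy $ucj=u$.
\end{enumerate}
Then $z\approx_\delta z'$ implies $ruz=ruz'$.
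\end{lemma}

\begin{proof}
Let $\CV_\beta$ consist of the nonempty subsets of $A$ that are contained in the
$u$-image of some $\approx_\beta$-class. This is a decreasing sequence of subsets
of $\Pow A$, so $\CV_\beta=\CV_{\beta+1}=:\CV$ for some $\beta<\delta$. Put
$E=\{(V,v)\mid v\in V\in\CV\}$. As $\CV=\CV_{\beta+1}$, we can choose
$c\colon E\to Z$ such that $uc(V,v)=v$ and, for each $V$, all the $c(V,v)$ lie in
a single $\approx_{\beta+1}$-class. As $\CV=\CV_\beta$, we can define
$j\colon Z\to E$ by
\[
  j(z)=\bigl(\{uz'\mid z'\approx_\beta z\},\,uz\bigr).
\]
Then $ucj=u$. Put $g=S(\id+j)\,m_\beta\,c$. The map $\pr_1j$ factors through
$q_\beta$, so by~(i) the element $S(\id+\pr_1)g(V,v)$ does not depend on $v$.
That is, $S(\id+\pr_1)g=k\,\pr_1$ for some $k\colon\CV\to S(Y+\CV)$. By~(ii) and
uniformity,
\[
  r(v)=g^\dagger(V,v)=k^\dagger(V)\qquad\text{for all }v\in V\in\CV .
\]
Hence $ru$ is constant on $\approx_\beta$-classes, and so on
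$\approx_\delta$-classes.
\end{proof}

\begin{proposition}\label{prop:nec}
If\/ $\BBS$ has a cover $(\BBT,\rho,\upsilon)$, then $\BBS$ is locally bounded,
and one can take $\alpha=(2^{|TY|})^+$.
\end{proposition}

\begin{proof}
Given $f\colon Z\to S(Y+Z)$, apply Lemma~\ref{lem:stab} with $A=TY$,
$u=(\upsilon f)^\dagger$, $r=\rho$, $m_\beta=f$, and the equivalences
$\equiv_\beta$. Then $ru=f^\dagger$, and (i) holds by definition. For~(ii), let
$ucj=u$. The equation $g=T(\id+j)\,\upsilon fc$ is guarded, and
\[
  [\eta,uc]^\star g=[\eta,ucj]^\star\upsilon fc=[\eta,u]^\star\upsilon fc=uc .
\]
So $uc=g^\dagger$, and~\eqref{eq:cover} gives
$\rho uc=(\rho g)^\dagger=(S(\id+j)fc)^\dagger$.
\end{proof}

\section{Terms and Completely Iterative Algebras}\label{sec:terms}

We will obtain covers as monads of term functions. Our operations are the
elements of $\BBS$, each with an explicit set of arguments. Thus we use the
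functor
\[
  FZ=\{(U,s)\mid U\subseteq Z,\ s\in SU\},\qquad
  Fh(U,s)=(h[U],\,S(h|_U)s),
\]
where $h|_U\colon U\to h[U]$.

A \emph{system over $X$} is a map $e\colon Z\to F(X+Z)$. The elements of $Z$ are
its \emph{states}, and if $ez=(U,s)$, the elements of $U$ are the
\emph{successors} of $z$. Forgetting the sets of successors gives
$\bar e\colon Z\to S(X+Z)$. A \emph{term over $X$} is either a \emph{variable}
$x\in X$ or a pair $(e,z)$ of a system over $X$ and one of its states. We put
\[
  \rho(x)=\eta x,\qquad \rho(e,z)=\bar e^{\,\dagger}z .
\]

An algebra $a\colon FA\to A$ is \emph{completely iterative}~\cite{Mil05}, or a
\emph{cia}, if for every system $e$ over $X$ and every $p\colon X\to A$ there is
a unique $u\colon Z\to A$ with $u=a\,F[p,u]\,e$. We call $u$ the \emph{solution
of $e$ under $p$}. A term $t$ over $X$ then has a \emph{term function}
$t^A\colon A^X\to A$, given by $x^A(p)=px$ and $(e,z)^A(p)=uz$.

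We write $h\cdot t$ for $t$ with its variables renamed along $h\colon X\to X'$.
Clearly $(h\cdot t)^A(p)=t^A(ph)$, and $\rho(h\cdot t)=(Sh)\rho(t)$ by
naturality. Restricting a system to a set of states closed under successors
changes neither $\rho(t)$, by uniformity, nor $t^A$, by uniqueness. This has two
consequences. Any set of non-variable terms over $X$ can be regarded as states of
one system. And a term can be regarded as a term over the set of variables
reachable from it.

\begin{lemma}[Linking]\label{lem:link}
For each $z\in Z$, let $f(z)$ be a term over $Y+Z$ that is not a variable
from~$Z$. Then there are terms $w(z)$ over $Y$, with $w(z)$ a variable only if
$f(z)$ is one, such that
\begin{enumerate}
\item for each cia $A$ and each $p\colon Y\to A$, the map $z\mapsto w(z)^A(p)$ is
  the unique $u\colon Z\to A$ satisfying $uz=f(z)^A[p,u]$ for all $z$;
\item $\rho w=(\rho f)^\dagger$.
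\end{enumerate}
\end{lemma}

\begin{proof}
Regard the non-variable terms $f(z)$ as states of one system
$k\colon W\to F((Y+Z)+W)$, so that $f$ becomes a map $n\colon Z\to Y+W$. Put
$e=F[[\inl,n],\inr]\,k\colon W\to F(Y+W)$, and let $w(z)$ be $nz$, read as a
variable or as a state of $e$.

(1): If $u'$ solves $e$ under $p$, put $u=[p,u']n$. Then $u'$ solves $k$ under
$[p,u]$, so $uz=f(z)^A[p,u]$. Conversely, let $u$ satisfy these equations, and
let $u'$ solve $k$ under $[p,u]$. Then $u=[p,u']n$, so $u'$ solves $e$ under $p$.

(2): Put $m=\eta n$ and $g=[\eta\,\inl,m]$. Then
$\bar e=S[\id,\inr]\,[(S\inl)g,\eta\,\inr]^\star\bar k$, and hence
\begin{align*}
  \rho w&=[\eta,\bar e^{\,\dagger}]^\star m\\
  &=[\eta,([\eta\,\inl,m]^\star\bar k^\dagger)^\dagger]^\star m
    &&\by{codiagonal, naturality}\\
  &=([\eta\,\inl,\bar k^\dagger]^\star m)^\dagger&&\by{dinaturality}\\
  &=(\rho f)^\dagger. &&\qedhere
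\end{align*}
\end{proof}

Substitution is a special case. Let $t$ be a term over $X$, and let $\sigma(x)$
be terms over $Y$. If $t$ is a variable, put $t[\sigma]=\sigma(t)$. Otherwise
apply Lemma~\ref{lem:link} to $Z=\{*\}+X$ with $f(*)=t$ and $f(x)=\sigma(x)$, and
put $t[\sigma]=w(*)$. Then $t[\sigma]$ is a variable only if $t$ is one, and by
the lemma and the fixpoint law,
\begin{equation}\label{eq:subst}
  t[\sigma]^A(p)=t^A\bigl(x\mapsto\sigma(x)^A(p)\bigr),\qquad
  \rho(t[\sigma])=(\rho\sigma)^\star\rho(t).
\end{equation}

\begin{definition}
A cia $A$ \emph{evaluates} a set $Y$ if there are maps $i\colon Y\to A$ and
$r\colon A\to SY$ such that $r(t^A(i))=\rho(t)$ for all terms $t$ over $Y$. Given
a class $\CK$ of cias, write $t\sim t'$ if $t^A=t'^A$ for all $A\in\CK$. We call
$\CK$ \emph{tame} if, for each set $X$, the relation $\sim$ has only set-many
classes on terms over $X$.
\end{definition}

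We say that sections are \emph{natural along surjections} if
$(Th)\upsilon=\upsilon(Sh)$ for all surjective $h$.

\begin{proposition}\label{prop:clone}
Suppose that every infinite cardinal is evaluated by some member of a tame class
$\CK$. Then $\BBS$ has a cover whose sections are natural along surjections.
\end{proposition}

\begin{proof}
Add to $\CK$ the cia $\{0,1\}$ whose structure map is constantly $1$. The class
remains tame, and now a variable is equivalent only to itself. Let $TX$ be the
set of $\sim$-classes of terms over $X$. By~\eqref{eq:subst}, substitution is
composition of term functions, so it makes $T$ a monad $\BBT$.

Declare $f\colon X\to TY$ to be guarded in $Y'$ if no value of $f$ is a variable
from $Y'$. Rules \textbf{(trv)} and \textbf{(par)} are immediate. For
\textbf{(cmp)}, if $[g,h]^\star f(x)$ is a variable, then so is $f(x)$. This
variable is some $y\in Y$, and $g(y)$ is not a variable from $V'$. (Kleisli
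isomorphisms of $\BBT$ send variables to variables, so there are no further
summands to consider in the Kleisli category.) By Lemma~\ref{lem:link}(1), every
guarded equation has exactly one solution.

Let $t\sim t'$ be terms over $X$, and choose an injection $h$ of $X$ into an
infinite cardinal. Then $h\cdot t\sim h\cdot t'$, so
$(Sh)\rho(t)=(Sh)\rho(t')$, and so $\rho(t)=\rho(t')$. Thus $\rho$ is well
defined on $TX$. It is a monad morphism by~\eqref{eq:subst}, and it
satisfies~\eqref{eq:cover} by Lemma~\ref{lem:link}(2).

Finally, let $\upsilon_Y(s)$ be the class of the one-state system given by
$(Y,s)$. This is not a variable, and $\rho\upsilon=\id$ by the fixpoint law. If
$h\colon Y\to Y'$ is surjective, then $Fh(Y,s)=(Y',(Sh)s)$, so
$(Th)\upsilon=\upsilon(Sh)$.
\end{proof}

\section{A Tame Class of Algebras}\label{sec:algebras}

Throughout this section, $\BBS$ is locally bounded. The letters $\kappa,\mu,\nu$
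range over infinite cardinals. For given $\mu$, we define sets of \emph{labels}
by
\[
  \Lambda_\beta=\mu+\prod_{\gamma<\beta}S\Lambda_\gamma .
\]
For $\gamma\le\beta$ there is a restriction map $\Lambda_\beta\to\Lambda_\gamma$,
which is the identity on $\mu$.

\begin{lemma}\label{lem:plain}
Every $\mu$ is evaluated by some cia $A_\mu$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a bound for $Y=\mu$. Take $A_\mu=\Lambda_\alpha$, and send
$(U,s)$ to the tuple whose $\gamma$-th component is the image of $s$ under
restriction $U\to\Lambda_\gamma$. The $\gamma$-th components of a solution are
determined by the earlier ones, so this is a cia.

Let $i$ be the inclusion of $\mu$, let $u$ solve a system $e$ under $i$, and let
$\ell_\beta\colon\mu+Z\to\Lambda_\beta$ be $[i,u]$ followed by restriction. Then
$\ell_\beta z=((S\ell_\gamma)\bar ez)_{\gamma<\beta}$. By induction on
$\beta\le\alpha$, the equality $\ell_\beta z=\ell_\beta z'$ implies
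$z\equiv_\beta z'$ with respect to $\bar e$: by the inductive hypothesis,
$\id+q_\gamma$ factors through $\ell_\gamma$ for $\gamma<\beta$. Hence
$t^{A_\mu}(i)$ determines $\rho(t)$. This defines $r$ on values of terms, and we
extend it arbitrarily.
\end{proof}

The class of all $A_\mu$ need not be tame, since deeper observation may separate
ever more terms over a fixed set. We therefore construct, by recursion on $\mu$,
other cias $(B_\mu,a_\mu)$ that evaluate $\mu$ via maps $i_\mu$ and $r_\mu$. The
idea is as follows. When a part of a system has at most $\nu<\mu$ distinguishable
exits, $B_\mu$ does not look inside it, but has it evaluated by $B_\nu$ and
observes the result as a single step. Which exits are distinguishable depends on
the observations made so far, so the process runs in stages.

\subsection*{The construction}
Fix $\mu$, and assume that $B_\nu,i_\nu,r_\nu$ are given for $\nu<\mu$. Put
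\[
  \delta=\bigl(2^{|A_\mu|}\bigr)^+,\qquad \lambda_\nu=2^{2^{\nu+|B_\nu|}} .
\]
A \emph{$\nu$-summary at stage $\beta$} is a pair $(g,v)$, where
\begin{itemize}
\item $g=(g_k)_{k<\omega}$ is a sequence of subsets of $\Lambda_\beta$, each of
  size at most $\nu$; we write $H=\bigcup_kg_k$;
\item $v\colon\nu^{\Lambda_\beta}\to B_\nu$ is a map such that $v(h)$ depends
  only on the restriction of $h$ to $H$.
\end{itemize}
Think of $H$ as the labels of the exits, and of $v(h)$ as the value obtained when
these labels are renamed along $h$. For each $\beta$, each $\nu$ and each
$H\subseteq\Lambda_\beta$ with $|H|\le\nu$, fix maps
$h_H\colon\Lambda_\beta\to\nu$ and $h'_H\colon\nu\to\Lambda_\beta$ such that
$h'_Hh_H$ is the identity on $H$.

Let $N$ be a set of infinite cardinals below $\mu$. An element $b$ of the set
$B(N)$ consists of a label $\ell_\beta(b)\in\Lambda_\beta$ for each
$\beta\le\delta$, and a $\nu$-summary at stage $\beta$ for each $\nu\in N$ and
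$\beta<\delta$. When $\nu$ and $\beta$ are understood, we write
$g_k(b),v(b),H(b)$ for the parts of this summary.

Given a \emph{node} $(U,s)\in FB(N)$, we define the components of
$a(U,s)\in B(N)$, along with auxiliary \emph{observations}
$o_\beta\in S\Lambda_\beta$, by recursion on $\beta$.
\begin{enumerate}
\item[(B1)] The label is $\ell_\beta=(o_\gamma)_{\gamma<\beta}$.
\item[(B2)] Let $\nu\in N$. The node is \emph{$\nu$-closed} at stage $\beta$ if it
  was $\nu$-blocked at an earlier stage, or if the elements of $U$ have more than
  $\lambda_\nu$ different sequences of $\nu$-summaries at the stages before
  $\beta$. Put
  \[
    G_0=\emptyset,\qquad G_{k+1}=\bigcup_{b\in U}g_k(b).
  \]
  The node is \emph{$\nu$-blocked} at stage $\beta$ if it is $\nu$-closed or
  $|G_k|>\nu$ for some $k$. Otherwise it is \emph{$\nu$-open}. Its $\nu$-summary
  is
  \begin{align*}
    g_k&=\begin{cases}
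      \{\ell_\beta\}&\text{if the node is $\nu$-closed or $|G_k|>\nu$,}\\
      G_k&\text{otherwise,}\end{cases}\\
    v(h)&=\begin{cases}
      i_\nu(h\ell_\beta)&\text{if the node is $\nu$-blocked,}\\
      a_\nu\bigl(F(b\mapsto v(b)(h))(U,s)\bigr)&\text{if it is $\nu$-open.}
    \end{cases}
  \end{align*}
\item[(B3)] If the node is $\nu$-open at stage $\beta$ for some $\nu\in N$, take
  the least such $\nu$, with summary $(g,v)$, and put
  $o_\beta=(Sh'_H)\,r_\nu(v(h_H))$. Otherwise let $o_\beta$ be the image of $s$
  under $b\mapsto\ell_\beta(b)$.
\end{enumerate}
Clause (B2) does yield a summary, because
\begin{equation}\label{eq:H}
  \ell_\beta\in H\ \text{ for a blocked node},\qquad
  H(b)\subseteq H\ \text{ for an open node and all }b\in U .
\end{equation}
We let $B_\mu$ be $B(N)$ for $N=\{\nu\mid\nu<\mu\}$. For $y\in\mu$, the element
$i_\mu(y)$ has all labels equal to~$y$, and all its summaries are given by
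$g_k=\{y\}$ and $v(h)=i_\nu(hy)$.

\subsection*{Solutions}
Let $e\colon Z\to F(X+Z)$ and $L\subseteq Z$. We write $e_L$ for the system over
$X+Z$, again with states $Z$, in which every successor $w\in L$ is replaced by
the variable~$w$. The \emph{exits} of a state $z$ are the variables reachable
from $z$ in $e_L$. If $u$ solves $e$ under $p$ in a cia $A$, then it also solves
$e_L$ under $[p,u]$, so
\begin{equation}\label{eq:cut}
  (e_L,z)^A[p,u]=uz .
\end{equation}
Given a solution $u$ of $e$ under $p$ in $B(N)$, we attribute to a variable $x$
the data of $px$, and to a state $z$ those of $uz$ and of the node $F[p,u](ez)$.

\begin{lemma}\label{lem:cia}
$B(N)$ is a cia. Moreover, consider the solution of a system $e$, fix $\nu\in N$
and a stage $\beta$, and let $L$ be the set of $\nu$-blocked states. If
$z\notin L$, then $H(w)\subseteq H(z)$ for all exits $w$ of $z$, and
\begin{equation}\label{eq:v}
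  v(z)(h)=(e_L,z)^{B_\nu}\bigl(w\mapsto v(w)(h)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We show that at each stage there is exactly one way of satisfying (B1)--(B3) at
all states. The earlier stages determine the labels at stage $\beta$, and also
which states are closed. Fix~$\nu$. The sets $g_k(z)$ are then determined by
recursion on $k$, and with them the set $L$. The claim on exits follows
from~\eqref{eq:H} by induction along paths.

For $z\in L$, the map $v(z)$ is prescribed. For fixed $h$, the conditions on the
values $v(z)(h)$ with $z\notin L$ say that they solve in $B_\nu$ the restriction
of $e_L$ to $Z\setminus L$, where $w\in X+L$ has the value $v(w)(h)$. As $B_\nu$
is a cia, there is exactly one such family, namely~\eqref{eq:v}. The right-hand
side of~\eqref{eq:v} depends only on the values at the exits of $z$, hence only
on the restriction of $h$ to $H(z)$. So we do obtain a summary. Finally, (B3)
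determines the observations.
\end{proof}

The next lemma provides $r_\mu$ and thus completes the recursion.

\begin{lemma}\label{lem:eval}
$B_\mu$ evaluates $\mu$.
\end{lemma}

\begin{proof}
Solve a system $e\colon Z\to F(\mu+Z)$ in $B_\mu$ under $i_\mu$. This gives maps
$\ell_\beta\colon\mu+Z\to\Lambda_\beta$. Let $z\in Z$ and $\beta<\delta$. If $z$
is $\nu$-open at stage $\beta$ for some $\nu$, take the least such $\nu$ and let
$L$ be the set of $\nu$-blocked states. Otherwise let $L=Z$. Put
$t_{\beta,z}=(e_L,z)$ and $m_\beta z=\rho(t_{\beta,z})\in S(\mu+Z)$. We claim
that
\begin{equation}\label{eq:obs}
  o_\beta(z)=(S\ell_\beta)\,m_\beta z .
\end{equation}
If $z$ is open for no $\nu$, then $m_\beta z=\bar ez$ by the fixpoint law,
and~\eqref{eq:obs} is (B3). Otherwise put $H=H(z)$. Every exit $w$ of $z$ lies in
$\mu$ or is blocked, so $v(w)(h)=i_\nu(h\ell_\beta w)$ and
$\ell_\beta w\in H(w)\subseteq H$. By~\eqref{eq:v},
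\[
  v(z)(h_H)=\bigl((h_H\ell_\beta)\cdot t_{\beta,z}\bigr)^{B_\nu}(i_\nu).
\]
As $B_\nu$ evaluates $\nu$, we get $o_\beta(z)=S(h'_Hh_H\ell_\beta)\,m_\beta z$.
Now $t_{\beta,z}$ can be regarded as a term over the exits of $z$, and on these
$h'_Hh_H\ell_\beta$ agrees with $\ell_\beta$. This proves~\eqref{eq:obs}.

Let $A=A_\mu$ evaluate $\mu$ via $i$ and $r$, and let $u$ solve $e$ in $A$ under
$i$. We apply Lemma~\ref{lem:stab}, with $z\approx_\beta z'$ iff
$\ell_\beta z=\ell_\beta z'$. These equivalences decrease by (B1).
\begin{itemize}
\item \emph{Condition (i).} If $z\approx_{\beta+1}z'$, then
  $o_\beta(z)=o_\beta(z')$. Now use~\eqref{eq:obs} and the fact that
  $\id+q_\beta$ factors through $\ell_\beta$.
\item \emph{Condition (ii).} Let $c\colon E\to Z$ and $j\colon Z\to E$ satisfy
  $ucj=u$. For $\varepsilon\in E$ put
  $f(\varepsilon)=(\id+j)\cdot t_{\beta,c\varepsilon}$, a non-variable term over
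  $\mu+E$. By~\eqref{eq:cut},
  \[
    f(\varepsilon)^A[i,uc]=t_{\beta,c\varepsilon}^A[i,ucj]
    =t_{\beta,c\varepsilon}^A[i,u]=uc\varepsilon .
  \]
  So $uc\varepsilon=w(\varepsilon)^A(i)$ for the terms $w(\varepsilon)$ of
  Lemma~\ref{lem:link}, and
  $ruc=\rho w=(\rho f)^\dagger=(S(\id+j)m_\beta c)^\dagger$.
\end{itemize}
Hence $\ell_\delta z=\ell_\delta z'$ implies $\rho(e,z)=ruz=ruz'=\rho(e,z')$.
Variables are recognized by their labels. So $t^{B_\mu}(i_\mu)$ determines
$\rho(t)$, and we define $r_\mu$ as in Lemma~\ref{lem:plain}.
\end{proof}

\subsection*{Tameness}
For a term $t$ over $X$, let $\tr(t)\subseteq\omega\times X$ consist of the pairs
$(n,x)$ such that $x$ is reached from $t$ in $n$ successor steps. For a variable,
$\tr(x)=\{(0,x)\}$. The shift in the index $k$ in (B2) ensures that terms with
few variables are never blocked, whatever is substituted for the variables.

\begin{lemma}\label{lem:few}
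Let $|X|\le\nu\in N$, and solve a system $e$ over $X$ under any
$p\colon X\to B(N)$. Then every state $z$ is $\nu$-open at every stage, and its
$\nu$-summaries are
\[
  g_k(z)=\bigcup\{g_{k-n}(px)\mid(n,x)\in\tr(e,z),\ n\le k\},\qquad
  v(z)(h)=(e,z)^{B_\nu}\bigl(x\mapsto v(px)(h)\bigr).
\]
\end{lemma}

\begin{proof}
We use induction on the stage $\beta$. By the inductive hypothesis, no state was
$\nu$-blocked earlier, and the earlier $\nu$-summaries of a state $z$ are
determined by $\tr(e,z)$ and $(e,z)^{B_\nu}$. There are at most
$2^\nu\cdot|B_\nu|^{|B_\nu|^\nu}\le\lambda_\nu$ such pairs, and at most $\nu$
variables. So no state is $\nu$-closed. By induction on $k$, the set $G_k$ at $z$
is the displayed union. It has size at most $\nu$, and hence equals $g_k(z)$.
Thus all states are $\nu$-open, and~\eqref{eq:v} with $L=\emptyset$ gives the
formula for $v$.
\end{proof}

Lemma~\ref{lem:few} controls the summaries for large $\nu$. The remaining ones
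are controlled by counting. For $\kappa<\mu$, write $B_\mu^\kappa$ for $B(N)$
with $N=\{\nu\mid\nu\le\kappa\}$.

\begin{lemma}\label{lem:size}
For every $\kappa$ there is a cardinal $\theta_\kappa$ such that, for all
$\mu>\kappa$, all $X$ with $|X|\le\kappa$, and all $p\colon X\to B_\mu^\kappa$,
the set
\[
  Q=\{t^{B_\mu^\kappa}(p)\mid t\text{ a term over }X\}
\]
has at most $\theta_\kappa$ elements.
\end{lemma}

\begin{proof}
Put $\lambda=\sup_{\nu\le\kappa}\lambda_\nu$ and $\chi=2^{\lambda^+}$. These do
not depend on $\mu$. Let $q\in Q\setminus p[X]$. Then $q=a(U,s)$ for a node with
$U\subseteq Q$, and by Lemma~\ref{lem:few} this node is $\kappa$-open at all
stages. We show that $q=a(U_0,s_0)$ for a node with $U_0\subseteq U$ and
$|U_0|\le\chi$.

For $\nu\le\kappa$, let $\tau_\nu$ be the first stage at which $(U,s)$ is
$\nu$-blocked, or $\delta$ if there is none. For $b\in U$, let $d_\nu(b)$ be the
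sequence of its $\nu$-summaries at the stages before $\tau_\nu$.

\emph{There are at most $\chi$ sequences $d_\nu(b)$.} Let $\beta<\tau_\nu$, so
that the node is $\nu$-open at $\beta$. As it is not closed, the sequences have
at most $\lambda$ restrictions to the stages before $\beta$. By~\eqref{eq:H}, all
sets $H(b)$ at stage $\beta$ lie in one set of size at most $\nu$, so there are
at most $2^\nu\cdot|B_\nu|^{2^\nu}\le\lambda$ entries at stage $\beta$. Hence
there are at most $\lambda$ restrictions to the stages up to and including
$\beta$; call them $\beta$-prefixes. Let $J$ be the set of stages at which two of
the sequences differ for the first time. Each $\beta\in J$ has at most $\lambda$
predecessors in $J$, since each predecessor is the first difference of two
$\beta$-prefixes. So $|J|\le\lambda^+$. A sequence is determined by its
$\beta$-prefixes for $\beta\in J$, which gives the bound
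$\lambda^{\lambda^+}=\chi$.

\emph{Shrinking the node.} Call $b,b'\in U$ similar if $d_\nu(b)=d_\nu(b')$ for
all $\nu\le\kappa$. There are at most $\chi^\kappa=\chi$ similarity classes. Let
$U_0$ contain one element of each class. For each $\nu$ with $\tau_\nu<\delta$
and each $k$, add at most $\nu^+$ elements of $U$ whose sets $g_k$ at stage
$\tau_\nu$ cover all of $G_{k+1}$ if $|G_{k+1}|\le\nu$, and cover $\nu^+$ of its
elements otherwise. Then $|U_0|\le\chi$. Choose a retraction $\pi\colon U\to U_0$
that maps each element to a similar one, and put $s_0=(S\pi)s$.

By induction on $\beta$, the nodes $(U,s)$ and $(U_0,s_0)$ have the same labels,
summaries and observations, and are closed or blocked at the same stages. The
labels agree by (B1). For (B2), fix $\nu$.
\begin{itemize}
\item If $\beta<\tau_\nu$, then $\pi$ preserves all $\nu$-summaries up to and
  including stage $\beta$, so (B2) gives the same result for both nodes.
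\item If $\beta=\tau_\nu$, then $\pi$ preserves the earlier $\nu$-summaries, so
  both nodes are closed or neither is. By the choice of $U_0$, each $G_k$ is
  either the same for both nodes or larger than $\nu$ for both. So both are
  blocked, with the same summary.
\item If $\beta>\tau_\nu$, then both nodes are closed.
\end{itemize}
Both nodes are $\kappa$-open, so the first case of (B3) applies and gives the
same observation. Thus $a(U_0,s_0)=q$.

\emph{Counting.} Choose such a small node for every $q\in Q\setminus p[X]$, and
replace the elements of $p[X]$ in it by chosen preimages in $X$. This yields a
system over $X$ with states $Q\setminus p[X]$, whose solution under $p$ is the
inclusion. At most $\chi$ states are reachable from any given state. So every
element of $Q$ is the value of a variable or of a term whose set of states is a
subset of~$\chi$. The number of such terms is bounded in terms of $S$, $\kappa$
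and $\chi$ alone.
\end{proof}

\begin{proposition}\label{prop:tame}
The class of all $B_\mu$ is tame.
\end{proposition}

\begin{proof}
Fix $X$ and $\kappa\ge|X|$. For terms over $X$, write $t\simeq t'$ if
$\tr(t)=\tr(t')$ and $t,t'$ have the same term functions on all $B_\nu$ with
$\nu\le\kappa$, and on all cias whose carrier is a cardinal
$\le\theta_\kappa$. These algebras form a set, so $\simeq$ has only set-many
classes. It suffices to show, by induction on $\mu>\kappa$, that $t\simeq t'$
implies $t^{B_\mu}=t'^{B_\mu}$. If one of the terms is a variable, they are
equal, so assume that neither is. Let $p\colon X\to B_\mu$.

For $\kappa<\nu<\mu$, the $\nu$-summaries of $t^{B_\mu}(p)$ and $t'^{B_\mu}(p)$
agree, by Lemma~\ref{lem:few} and the inductive hypothesis.

Let $P\colon B_\mu\to B_\mu^\kappa$ forget these summaries. By
Lemma~\ref{lem:few}, all states of systems over $X$ are $\kappa$-open at all
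stages, so at these states (B3) never uses a forgotten summary. Hence $P$ maps
solutions under $p$ to solutions under $Pp$. That is,
$P(t^{B_\mu}(p))=t^{B_\mu^\kappa}(Pp)$, and likewise for $t'$. Let $Q$ be the set
of Lemma~\ref{lem:size} for $Pp$. By~\eqref{eq:subst}, $Q$ is closed under all
term functions of $B_\mu^\kappa$. So it is a subalgebra and a cia, and its term
functions are restrictions of those of $B_\mu^\kappa$. Since
$|Q|\le\theta_\kappa$, we have $t^Q=t'^Q$. Thus the remaining components of
$t^{B_\mu}(p)$ and $t'^{B_\mu}(p)$ agree as well.
\end{proof}

\section{Elgot Monads and Iteration-Congruent Retracts}\label{sec:main}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\BBS$ be a monad on $\Set$, with an operator $\dagger$ that sends each
$f\colon Z\to S(Y+Z)$ to a map $f^\dagger\colon Z\to SY$. The following are
equivalent.
\begin{enumerate}
\item $(\BBS,\dagger)$ is a locally bounded Elgot monad.
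\item $(\BBS,\dagger)$ has a cover whose sections are natural along surjections.
\item $(\BBS,\dagger)$ is an Elgot monad and has a cover.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) follows from Lemma~\ref{lem:eval} and
Propositions~\ref{prop:tame} and~\ref{prop:clone}. (3)$\Rightarrow$(1) is
Proposition~\ref{prop:nec}.

(2)$\Rightarrow$(3): The fixpoint, naturality and codiagonal laws for $f$ follow
by applying $\rho$ and~\eqref{eq:cover} to the same laws for $\upsilon f$ in
$\BBT$, as in~\cite[Theorems~5.4 and~5.6]{GSRP19}. No naturality of $\upsilon$ is
involved here. For uniformity, let $fh=S(\id+h)g$ with $h\colon Z\to X$.
\begin{itemize}
\item \emph{$h$ is surjective.} Then $\upsilon fh=T(\id+h)\upsilon g$. So
  $(\upsilon f)^\dagger h=(\upsilon g)^\dagger$ by uniformity in $\BBT$, and we
  apply $\rho$.
\item \emph{$h$ is injective.} Write $X=Z+X'$ with $h=\inl$, and put
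  $f'=[T(\id+h)\upsilon g,\ \upsilon f\,\inr]$. This is guarded, $\rho f'=f$, and
  $f'h=T(\id+h)\upsilon g$. So $f'^\dagger h=(\upsilon g)^\dagger$, and we apply
  $\rho$ and~\eqref{eq:cover}.
\item \emph{General case.} Write $h=me$ with $e$ surjective and $m$ injective.
  Then $S(\id+m)S(\id+e)g=fme$, and $S(\id+m)$ is injective. Hence
  $S(\id+e)g=ke$ for some $k$, and $fm=S(\id+m)k$. The previous cases give
  $f^\dagger me=k^\dagger e=g^\dagger$.\qedhere
\end{itemize}
\end{proof}

Iteratable Elgot monads have covers by~\cite[Theorem~5.7]{GSRP19}, so we obtain:

\begin{corollary}
Every iteratable Elgot monad on $\Set$ is locally bounded.
\end{corollary}

To go beyond iteratable monads we use least solutions. That these satisfy the
laws of iteration is standard~\cite{BE93}; we include the argument because our
examples are not all continuous.

\begin{lemma}\label{lem:lfp}
Suppose that each $SY$ is a poset with joins of chains, including the empty one,
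that each $g^\star$ preserves these joins, and that $g^\star s$ is monotone in
$g$. Then least solutions make $\BBS$ an Elgot monad. Put $f_0=\bot$ and
$f_{\beta+1}=[\eta,f_\beta]^\star f$, with joins at limits. If for each $Y$ there
is an $\alpha$ such that $f_\alpha=f^\dagger$ for all $f\colon Z\to S(Y+Z)$, then
$\BBS$ is locally bounded.
\end{lemma}

\begin{proof}
The least solution is the eventual value of $f_\beta$. Naturality and uniformity
hold for these approximants, by induction on $\beta$. By naturality,
$f^{\dagger\dagger}$ is the nested least fixpoint of the monotone map
$(u,u')\mapsto[[\eta,u],u']^\star f$. This equals the least fixpoint of its
diagonal, which is the codiagonal law. Finally, $f_\beta$ is constant on
$\equiv_\beta$-classes, again by induction on $\beta$.
\end{proof}

\begin{example}[Angelic and demonic nondeterminism]\label{ex:nondet}
For the powerset monad, ordered by inclusion, we have $f_\omega=f^\dagger$. So it
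has a cover, although it is not iteratable, by Lambek's lemma and Cantor's
theorem. The same holds for the nondeterministic state monads
$\Pow(-\times K)^K$ with $K\ne\emptyset$.

Now let $SX=\Pow X+\{\bot\}$, where a union is $\bot$ as soon as one of its
members is. Lemma~\ref{lem:lfp} applies to the flat order with least element
$\bot$, and $f^\dagger z=\bot$ iff from $z$ one can reach $\bot$ or run forever.
Given $\alpha$, take $Y=\emptyset$ and
$Z=\{z_\beta\mid\beta\le\alpha\}\cup\{z_\infty\}$, with
\[
  fz_\beta=\{z_\gamma\mid\gamma<\beta\},\qquad fz_\infty=Z .
\]
By induction on $\gamma\le\alpha$, all $z_\beta$ with $\beta\ge\gamma$, including
$z_\infty$, are $\equiv_\gamma$-equivalent. But $f^\dagger z_\alpha=\emptyset$
and $f^\dagger z_\infty=\bot$. So this Elgot monad has no cover.
\end{example}

\begin{example}[The bound depends on $Y$]\label{ex:growth}
For infinite $\kappa$, let $W_\kappa X$ be the least set satisfying
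$W_\kappa X=\{U\subseteq X+W_\kappa X\mid|U|=\kappa\}$. It is empty if
$|X|<\kappa$, so
\[
  SX=X+\{\bot\}+\textstyle\sum_\kappa W_\kappa X
\]
is a set. It is the free algebra on $X$ for a constant $\bot$ and, for each
$\kappa$, a $\kappa$-ary operation that depends only on its set of arguments,
subject to the following equations: the operation returns $\bot$ if it has fewer
than $\kappa$ distinct arguments, or if some argument is $\bot$ or a result of
the operation for another cardinal. Lemma~\ref{lem:lfp} applies to the flat
order.

Suppose that $f^\dagger z\ne\bot$. Then $fz$ is a variable or lies in
$W_\kappa(Y+Z)$ for some $\kappa\le|Y|$. So it mentions at most $|Y|+\aleph_0$
unknowns, and $z$ receives its value one step after all of them have received
theirs. By regularity, $f_\alpha=f^\dagger$ for $\alpha=(|Y|+\aleph_0)^+$, so
$\BBS$ is locally bounded. On the other hand, take $Y=\kappa$ and
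$fz_\beta=Y\cup\{z_\gamma\mid\gamma<\beta\}$ for $\beta<\kappa^+$. As in
Example~\ref{ex:nondet}, $z_\beta\equiv_\beta z_{\beta+1}$, while their solutions
have different ranks. Hence no single $\alpha$ works for all $Y$.
\end{example}

The failure in Example~\ref{ex:nondet} concerns one particular operator. We next
exhibit a monad for which no choice of operator helps. The \emph{monotone
neighbourhood monad} $\BBM$ sends $X$ to the set of upward closed families of
subsets of $X$, with
\[
  \eta x=\{C\mid x\in C\},\qquad g^\star s=\{C\mid\{x\mid C\in gx\}\in s\}.
\]

\begin{theorem}\label{thm:counter}
$\BBM$ is an Elgot monad under least solutions, but there is no
iteration-congruent retraction from a guarded iterative monad onto $\BBM$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:lfp} applies to the inclusion order. Suppose that
$\rho\colon\BBT\to\BBM$ is an iteration-congruent retraction with sections
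$\upsilon$. Let $Y=\{y\}$, and let $\theta>|TY|$ be an infinite regular cardinal.
Define $f\colon\theta\to M(Y+\theta)$ as follows: $f(0)=\eta\,\inl y$, and for
$\beta>0$, the family $f(\beta)$ consists of the sets that contain a nonempty
final segment of $\beta$. Put $u=(\upsilon f)^\dagger$. Since $\rho u$ solves
$f$, induction on $\beta$ gives $\rho u\beta=\eta y$ for all $\beta<\theta$.

By regularity, there is $\alpha<\theta$ such that every element of
$D=\{u\beta\mid\alpha\le\beta<\theta\}$ occurs as a value of $u$ unboundedly
often. Choose $c\colon D\to\theta$ with $cd>\alpha$ and $ucd=d$. Define
$k\colon\theta\to T(Y+D)$ by $k\beta=(T\inl)u\beta$ for $\beta<\alpha$, and
$k\beta=\eta\,\inr(u\beta)$ otherwise. The equation
\[
  g=[\eta\,\inl,k]^\star\upsilon fc\colon D\to T(Y+D)
\]
is guarded, and the inclusion $D\to TY$ solves it. Hence $\rho g^\dagger d=\eta y$
for all $d\in D$.

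Each $f(cd)$ is generated by segments above $\alpha$. Therefore
$\rho g=M(\bang+\id)g_0$ for some $g_0\colon D\to M(\emptyset+D)$. The equation
$g'=T(\bang+\id)\upsilon g_0$ is guarded, satisfies $\rho g'=\rho g$, and has the
solution $(T\bang)(\upsilon g_0)^\dagger$. So
$\eta y=\rho g^\dagger d=\rho g'^\dagger d$ lies in the image of
$M\bang\colon M\emptyset\to MY$. But this image consists of the empty family and
the full family, and $\eta y$ is neither.
\end{proof}

Finally, we show that the condition on sections in Theorem~\ref{thm:main}(2)
cannot be dropped. The same example shows that the clause on uniformity
in~\cite[Theorem~5.6]{GSRP19} needs such a condition. The retraction from
$S^\nu$ constructed there has natural sections and is not affected.

\begin{example}[Uniformity does not pass to arbitrary retracts]\label{ex:unif}
Let $\BBT$ be the monad of finite and infinite trees over binary symbols
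$\mathsf a,\mathsf b$ and a unary symbol $\rhd$, with guardedness defined as in
Proposition~\ref{prop:clone}. It is guarded iterative~\cite{EBT78,AAMV03}. Call a
tree \emph{bad} if it contains $\rhd^\omega$, or if erasing all $\rhd$ leaves a
node with two equal immediate subtrees. Identify all bad trees with each other,
calling their class $\bot$, and identify two other trees if they have the same
erasure. Badness is preserved by substitution and by enclosing contexts, so we
obtain a quotient monad $\rho\colon\BBT\to\BBS$. Sections are given by prefixing
a representative with $\rhd$.

Let $f,g$ be guarded with $\rho f=\rho g$, and unfold both from an unknown $z$.
The same unknowns are reached until a bad right-hand side is met. If one is met,
both solutions at $z$ are bad. Otherwise they differ only in the lengths of
finite blocks of $\rhd$. So $\rho$ is an iteration-congruent retraction. Now
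consider in $\BBS$ the equations
\[
  z_1=\mathsf a(z_1,z_2),\qquad z_2=\mathsf b(z_1,z_2).
\]
Their induced solutions are not $\bot$, since the two subtrees of every binary
node have different roots. Merging $z_1$ and $z_2$ maps both equations to
$z=\bot$, whose solution is $\bot$. So the induced operator is not uniform.
\end{example}

\section{Related Work}\label{sec:related}

The closest result is~\cite[Theorem~5.7]{GSRP19}, from which we take the question
and the notions of guarded iterative monad and iteration-congruent retraction.
That theorem applies in any category with finite coproducts, under the hypothesis
of iteratability. Ours concerns $\Set$ only, where it replaces the hypothesis by
a necessary and sufficient condition. Related studies of Elgot monads and
coinductive resumptions~\cite{GMR16,GRSJ18,LG19} assume the relevant final
coalgebras, and Goncharov~\cite{Gon21} studies quotients of the delay monad in
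constructive settings. We know of no earlier characterization of the
non-iteratable retracts, and of no earlier Elgot monad shown not to be a retract.

Completely iterative algebras are due to Milius~\cite{Mil05}, and their
parameter-free variant, corecursive algebras, to Capretta, Uustalu and
Vene~\cite{CUV09}. The equivalences $\equiv_\beta$ come from the terminal
sequence of a set functor~\cite{Wor05}. Ad\'amek, Haddadi and Milius~\cite{AHM14}
observe that the stages of this sequence are corecursive algebras, and
Lemma~\ref{lem:plain} is a variant of their observation. Lemma~\ref{lem:stab}
goes in the opposite direction, from unique solutions to a bound on the stage.
Forming a monad from term functions is the usual construction of free algebras,
and the use of a uniform bound on generated subalgebras in
Proposition~\ref{prop:tame} follows Mal'cev's criterion for local
finiteness~\cite{Mal73}.

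That unbounded nondeterminism requires transfinite approximation is
classical~\cite{AP86}, and Example~\ref{ex:nondet} uses the familiar
well-founded trees of large rank. That uniformity does not follow from the
equational laws of iteration was shown by \'Esik~\cite{Esi88}; see
also~\cite{AMV11}. Example~\ref{ex:unif} exhibits this phenomenon for retracts of
guarded iterative monads.

\section{Conclusions and Further Work}\label{sec:concl}

Over sets, the existence of final coalgebras is not what allows unguarded
iteration to be derived from guarded iteration. For an Elgot monad on $\Set$, we
have shown the following to be equivalent:
\begin{itemize}
\item it is an iteration-congruent retract of a guarded iterative monad, with the
  given operator as the induced one;
\item it is such a retract, with sections that are natural along surjections;
\item for each set of outputs, its solutions depend only on behaviour up to some
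  ordinal depth.
\end{itemize}
These conditions are strictly weaker than iteratability, and they can fail.

Two questions remain open. Our sections record a set of arguments that may be
larger than necessary, and so need not be natural along injections; we do not
know which Elgot monads have covers with fully natural sections. Moreover, both
directions of our proof use choice and cardinal arithmetic, and we have no
corresponding criterion for other base categories. Theorem~\ref{thm:counter}
shows that a theorem for general categories must retain some hypothesis.

\end{document}
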